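# A short proof of the Dębicki–Liu asymptotics for Gaussian storage processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki and Liu found the exact tail asymptotics of the supremum and the infimum of a stationary Gaussian storage process. We prove all their cases by one short argument, which never estimates the joint tail of two suprema. A high excursion in a small cell usually makes the field almost as high at the corner of that cell. This reduces the interaction between blocks to a bivariate normal tail.

## 1. The theorem

Let $X$ be a continuous centered Gaussian process with stationary increments and $X(0)=0$. Assume that $\sigma^2(t)=\operatorname{Var}X(t)$ satisfies the following conditions.

* **AI.** $\sigma^2$ is positive and $C^2$ on $(0,\infty)$, and regularly varying at infinity with index $2\alpha\in(0,2)$. Its first two derivatives are ultimately monotone.
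* **AII.** $\sigma^2$ is regularly varying at $0$ with index $2\alpha_0\in(0,2]$.

For $c>0$, $\beta>\alpha$ and $\Phi\in\{\sup,\inf\}$, put
$$Q(t)=\sup_{s\ge t}\big(X(s)-X(t)-c(s-t)^\beta\big),\qquad \psi^\Phi_T(u)=\mathbb P\big(\Phi_{t\in[0,T]}\,Q(t)>u\big).$$
Define the constants
$$\tau=\Big(\frac{\alpha}{c(\beta-\alpha)}\Big)^{1/\beta},\qquad A=\frac{\beta\tau^{-\alpha}}{\beta-\alpha},\qquad B=\alpha\beta\tau^{-\alpha-2},$$
and the following quantities, which depend on $u$:
$$L=u^{1/\beta},\qquad f(\ell)=\frac{u+c\ell^\beta}{\sigma(\ell)},\qquad m=\inf_{\ell>0}f(\ell),\qquad \theta=\frac{u(1+c\tau^\beta)}{\sigma^2(\tau L)}.$$
Assume that $\varphi=\lim_{u\to\infty}\sigma^2(L)/u\in[0,\infty]$ exists. It determines a time scale $\Delta$ and a process $V$, where $\overleftarrow\sigma$ denotes the generalized inverse.

| | $\Delta$ | $V$ |
|---|---|---|
| $\varphi=0$ | $\overleftarrow\sigma(\sqrt2/\theta)$ | fractional Brownian motion of index $\alpha_0$ |
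| $0<\varphi<\infty$ | $1$ | $\dfrac{1+c\tau^\beta}{\sqrt2\,\varphi\,\tau^{2\alpha}}\,X$ |
| $\varphi=\infty$ | $\overleftarrow\sigma(\sqrt2/\theta)$ | fractional Brownian motion of index $\alpha$ |

Let $\phi$ and $\Psi$ be the standard normal density and tail, and set
$$W=\sqrt2\,V-\sigma_V^2,\qquad \mathcal H^\Phi[0,a]=\mathbb E\exp\big(\Phi_{t\in[0,a]}W(t)\big),\qquad \Lambda=\sqrt{\frac{2\pi A}{B}}\;\frac{L}{m\Delta}\,\Psi(m).$$

**Theorem.** *The limit $\mathcal H=\lim_{S\to\infty}\mathcal H^{\sup}[0,S]/S$ exists in $(0,\infty)$, and the following hold as $u\to\infty$.*

*(i) If $T_u/\Delta\to\rho\in[0,\infty)$, then for both $\Phi=\sup$ and $\Phi=\inf$,*
$$\psi^\Phi_{T_u}(u)\sim\mathcal H^\Phi[0,\rho]\,\mathcal H\,\Lambda .$$

*(ii) If $T_u/\Delta\to\infty$ and, for some $b\in(0,1/2)$, $T_u\le e^{bm^2}$ for all large $u$, then*
$$\psi^{\sup}_{T_u}(u)\sim\mathcal H^2\,\frac{T_u}{\Delta}\,\Lambda .$$

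We show below that
$$m\sim Au/\sigma(L)\sim\theta\sigma(\tau L)\to\infty. \tag{1}$$
The middle term is the $m^*(u)$ of [DL]. The theorem is therefore Theorems 3.1–3.4 of [DL] in full. (The arXiv version prints $\beta>\alpha/2$, but its formulas require $\beta>\alpha$.) The case $\rho=0$ gives the strong Piterbarg property and the asymptotics of $\mathbb P(Q(0)>u)$.

## 2. Earlier proofs and what is new

The tail of $Q(0)$ was found by Hüsler and Piterbarg [HP1] for fractional Brownian input, by Dębicki [De] for integrated input, and by Dieker [Di] under regular variation. For fractional Brownian motion and $\beta=1$, the supremum of $Q$ was treated by Piterbarg [P2] and the infimum by Dębicki and Kosiński [DK].

The only proof of the general theorem known to us is that of Dębicki and Liu [DL]. It uses the double-sum method of Pickands [Pi] and Piterbarg [P1]. It removes three outer regions by the Fernique, Borell and Piterbarg inequalities. It then bounds four sums of joint tails of suprema, using fields with four parameters and Slepian's inequality. For $\rho=0$ it invokes Dieker's theorem. The uniform double-sum method of [DHL] systematizes such arguments and still rests on a bound for joint suprema. Berman [Be] and Albin and Choi [AC] give other routes to Pickands' theorem for stationary processes.

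What is new here is the proof. We keep the classical main term, a sum over blocks, and treat the errors differently.

1. **One counting inequality, (13), replaces the four double sums.** It covers short and long intervals, the supremum and the infimum, and all values of $\varphi$ at once. It needs only a bivariate normal tail and the proof of the local lemma.
2. **One application of Borell's inequality replaces the three outer regions.** For this we use a strip of relative width $m^{-1/3}$ rather than $(\log m)/m$.
3. **No earlier tail asymptotics are used.** The tail of $Q(0)$ and the existence and positivity of $\mathcal H$ come out of the same argument.

The expansions (5) and (9), and the Pickands–Piterbarg local limit in Lemma 3(a), are known ingredients of [DL]. We prove them here. Comparing a supremum with grid values at a lower level is also a known device [HP2, KL]. In [KL] both the mesh and the drop in level tend to zero on their natural scales. We keep the mesh equal to one, make the drop large, and use the grid only for the error term.

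We use the following textbook facts.

* **Regular variation** [BGT, Theorems 1.5.2 and 1.5.6]. Let $h$ be positive, continuous and regularly varying at infinity with index $p$. Then $h(\lambda x)/h(\lambda)\to x^p$ locally uniformly on $(0,\infty)$. For each $\varepsilon>0$, Potter's bounds $C^{-1}(t/s)^{p-\varepsilon}\le h(t)/h(s)\le C(t/s)^{p+\varepsilon}$ hold for $1\le s\le t$. The analogues hold at $0$.
* **Convexity** [R, Theorem 25.7]. If differentiable convex (or concave) functions converge on an open interval to a differentiable function, their derivatives converge locally uniformly.
* **Borell's inequality** [AT, Theorem 2.1.1]. An a.s. bounded continuous centered Gaussian field $G$ with variances at most $v$ satisfies $\mathbb P(\sup G>\mathbb E\sup G+z)\le e^{-z^2/(2v)}$ for $z>0$.
* **Chaining** [K, Corollary 16.9; AT, Theorem 1.3.3]. Fix a compact rectangle and $C,\gamma>0$. The continuous centered Gaussian fields on it with $G(0)=0$ and $\operatorname{Var}(G(h)-G(h'))\le C|h-h'|^{2\gamma}$ form a tight family for the supremum norm. On this family $\mathbb E\|G\|$ is bounded. By Borell's inequality, so is $\mathbb Ee^{p\|G\|}$ for each $p$.

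Throughout, $u$ is large and $C$ denotes positive constants independent of $u$.

## 3. Deterministic estimates

**The variance.** Fix $0<\gamma<\min(\alpha_0,\alpha)$. Potter's bounds on $(0,1]$ and on $[1,\infty)$ give
$$\sigma(s)\le C(s/t)^\gamma\sigma(t)\qquad(0<s\le t). \tag{2}$$

Apply the convexity fact to $x\mapsto\sigma^2(\lambda x)/\sigma^2(\lambda)$ and then to its derivative, as AI permits. It follows that $\sigma(\lambda x)/\sigma(\lambda)\to x^\alpha$ in $C^2_{\rm loc}(0,\infty)$. In particular, with $q(t)=t/\sigma(t)$ and $\lambda$ large,
$$|\sigma'(t)|\le C/q(\lambda),\qquad |(\sigma^2)''(t)|\le C/q(\lambda)^2\qquad(\lambda/2\le t\le2\lambda). \tag{3}$$

Stationarity of increments makes $\sigma$ subadditive. So for $h\le1$ we have $\min_{[1,2]}\sigma\le\lceil 1/h\rceil\sigma(h)$, and $q$ is bounded on $(0,1]$. Since $q$ has index $1-\alpha>0$ at infinity, Potter's bounds give
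$$q(h)=o(q(\lambda))\qquad\text{as }\lambda\to\infty,\ h/\lambda\to0. \tag{4}$$

**The threshold.** The function
$$x\mapsto f(Lx)\,\sigma(L)/u=(1+cx^\beta)\,\sigma(L)/\sigma(Lx)$$
converges in $C^2_{\rm loc}$ to $x^{-\alpha}+cx^{\beta-\alpha}$. By (2) and Potter's bounds, it tends to infinity as $x\to0$ or $x\to\infty$, uniformly in $u\ge1$. The limit has its unique minimum at $\tau$, with value $A$ and second derivative $B$.

Hence $f$ attains its minimum at some $\ell_u\sim\tau L$, and (1) holds. Taylor's formula near $\ell_u$, together with the convergence away from it, gives
$$f(\ell_u+Lz)^2=m^2\big(1+(B/A+o(1))z^2\big)\qquad(u\to\infty,\ z\to0), \tag{5}$$
$$f(\ell_u+Lz)\ge m\big(1+\min(z^2,1)/C\big)\qquad(z>-\ell_u/L). \tag{6}$$

**The time scale.** In all three cases,
$$\theta^2\sigma^2(\Delta t)\to2\sigma_V^2(t)\qquad(t\ge0). \tag{7}$$
Indeed, if $\varphi=0$ or $\varphi=\infty$, then $\theta\sigma(\Delta)=\sqrt2$, and $\Delta\to0$ or $\Delta\to\infty$ respectively. Otherwise $\theta\to(1+c\tau^\beta)/(\varphi\tau^{2\alpha})$. The value of $\varphi$ plays no further role.

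Put $n=L/\Delta$. By (1) and (7), $m\asymp\sigma(L)/\sigma(\Delta)$. This ratio is at most $C\lceil n\rceil$ by subadditivity and (2), so $n\to\infty$. Now (2) and (4) give
$$n^\gamma\le Cm,\qquad m/n\asymp q(\Delta)/q(L)\to0. \tag{8}$$
In particular, $\Psi(m)=o(\Lambda)$.

## 4. Three lemmas

For $x=(t,s)$ with $0\le t<s$, define
$$Z_x=\frac{X(\Delta s)-X(\Delta t)}{\sigma(\Delta(s-t))},\qquad f_x=f(\Delta(s-t)),\qquad r(x,y)=\mathbb E Z_xZ_y.$$
Call $x$ *high* if $Z_x>f_x$. Then $Q(\Delta t)>u$ if and only if $(t,s)$ is high for some $s$.

Put $\nu=\ell_u/\Delta\sim\tau n$ and $w=nm^{-1/3}\to\infty$. The *strip* is the set where $|s-t-\nu|\le2w$. A *level* is a number $g$ with $|g-m|\le\sqrt m$. By (5), $f_x=m+O(m^{1/3})$ on the strip.

Points and levels may depend arbitrarily on $u$, so the limits below are uniform in them. We write $|\cdot|$ for the maximum norm on $\mathbb R^2$.

**Lemma 1 (localization).** *For every $T\ge0$, the probability that some $(t,s)$ with $t\le T$ and $|s-t-\nu|\ge w/2$ is high is at most $(1+T)\Psi(m)$.*

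*Proof.* By stationarity, it suffices to obtain the bound $\Psi(m)$ for $t\le n$. In the original time scale, consider
$$Y(t,s)=\frac{X(s)-X(t)}{u+c(s-t)^\beta},\qquad 0\le t\le L,\quad s\ge t.$$
The denominator is at least $(L+s)^\beta/C$. By (2) and chaining, $\mathbb E\sup_{[0,a]}|X|\le C\sigma(a)$ for all $a>0$. Splitting the range of $s$ dyadically and using Potter's bound, we get
$$\mathbb E\sup|Y|\le C\sum_{i\ge0}\frac{\sigma(2^iL)}{(2^iL)^\beta}\le\frac{C\sigma(L)}{u}\le\frac Cm .$$
Where $|s-t-\ell_u|\ge Lm^{-1/3}/2$, the standard deviation of $Y$ is at most $(m+m^{1/3}/C)^{-1}$, by (6). By Borell's inequality, $Y$ exceeds $1$ on this set with probability at most
$$\exp\big(-\tfrac12(1-C/m)^2(m+m^{1/3}/C)^2\big)\le e^{-(m+1)^2/2}\le\Psi(m).\qquad\square$$

**Lemma 2 (two points).** *Let $x=(t,s)$ and $y=(t',s')$ lie in the strip, and let $r=r(x,y)$.*

*(a) If $0<|x-y|=o(n)$, then*
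$$2m^2(1-r)\sim\theta^2\sigma^2(\Delta|t-t'|)+\theta^2\sigma^2(\Delta|s-s'|). \tag{9}$$

*(b) For each $b'<1/2$ there is $C$ such that, for all $x,y$ in the strip and all levels $g$,*
$$\mathbb P(Z_x>g,\ Z_y>g)\le\Psi(g)\big(Ce^{-|x-y|^\gamma}+e^{-b'm^2}\big).$$

*Proof.* The increments of $X$ over disjoint intervals $I,J$ have covariance $\frac12\int_I\int_J(\sigma^2)''(|v-v'|)\,dv\,dv'$. Suppose that the distance $\lambda$ between $I$ and $J$ tends to infinity and that their lengths are $o(\lambda)$. By (3) and (4), the correlation of the increments is then
$$O\big(q(|I|)\,q(|J|)/q(\lambda)^2\big)=o(1). \tag{10}$$

(a) Write $Z_x=G_x/\sigma_x$, where $G_x=X(\Delta s)-X(\Delta t)$. Then
$$2\sigma_x\sigma_y(1-r)=\operatorname{Var}(G_x-G_y)-(\sigma_x-\sigma_y)^2,\qquad \sigma_x\sigma_y\sim m^2/\theta^2.$$
Here $G_x-G_y$ is a difference of increments over two intervals of length $o(L)$ at distance $\sim\tau L$. By (10), its variance is asymptotic to $\sigma^2(\Delta|t-t'|)+\sigma^2(\Delta|s-s'|)$. The other term is negligible, because (3) and (4) give
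$$|\sigma_x-\sigma_y|\le C\Delta|x-y|/q(L)=o\big(\sigma(\Delta|x-y|)\big).$$

(b) We may assume $r>-1$. Since $e^{z^2/2}\Psi(z)$ is decreasing,
$$\mathbb P(Z_x+Z_y>2g)=\Psi\Big(g\sqrt{\tfrac2{1+r}}\Big)\le\Psi(g)e^{-R},\qquad R=\frac{g^2}2\,\frac{1-r}{1+r}\ge\frac{g^2(1-r)}4 .$$
Suppose that no $C$ works. Then along some sequence $u\to\infty$ we have $|x-y|\to\infty$ and $R<\min(|x-y|^\gamma,b'm^2)$. Pass to a subsequence on which $|x-y|/(\tau n)\to d\in[0,\infty]$. Each case gives a contradiction.

* If $d=0$, then $R\ge|x-y|^{2\gamma}/C$ by (9), (2) and (7).
* If $0<d<\infty$, regular variation (with (2) when $d=1$) and the concavity of $z^\alpha$ give
$$r\to\tfrac12\big((1+d)^{2\alpha}+|1-d|^{2\alpha}\big)-d^{2\alpha}\le(1+d^2)^\alpha-d^{2\alpha}<1 .$$
So $R\ge m^2/C$, and again $R\ge|x-y|^{2\gamma}/C$ by (8).
* If $d=\infty$, then $r\to0$ by (10), so $R\sim m^2/2$. $\square$

**Lemma 3 (one rectangle).** *Fix $K=[0,a]\times[0,a']$ with $a,a'\ge0$. For continuous $F$ on $K$, put $\Gamma F=\Phi_{t\in[0,a]}\sup_{s\in[0,a']}F(t,s)$. Let $x+K$ lie in the strip and let $g$ be a level.*

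*(a) $\mathbb P(\Gamma Z_{x+\cdot}>g)\sim\mathcal H^\Phi[0,a]\,\mathcal H^{\sup}[0,a']\,\Psi(g)$.*

*(b) There is $C=C(K)$ such that, for all $M\ge0$,*
$$\mathbb P\Big(\sup_{x+K}Z>g,\ Z_x\le g-\frac Mg\Big)\le Ce^{-M}\Psi(g),\qquad \Psi\Big(g-\frac Mg\Big)\le2e^M\Psi(g).$$

*Proof.* For $h\in K$, let $r_h=r(x,x+h)$ and $\eta(h)=g(Z_{x+h}-Z_x)$. By (9) and (7),
$$\operatorname{Var}(\eta(h)-\eta(h'))\to2\sigma_V^2(|h_1-h_1'|)+2\sigma_V^2(|h_2-h_2'|).$$
By (2), this variance is also at most $C|h-h'|^{2\gamma}$, so the convergence is uniform. In particular, $g^2(1-r_h)\to\sigma_V^2(h_1)+\sigma_V^2(h_2)$ and $r_h\to1$ uniformly. Define $\xi$ by
$$r_h\,\xi(h)=g(Z_{x+h}-r_hZ_x)-g^2(1-r_h)=\eta(h)-g^2(1-r_h)(1-Z_x/g).$$
The first expression shows that $\xi$ is independent of $Z_x$. The second, with chaining applied to $\eta$, shows that
$$\xi(h)\Rightarrow W_1(h_1)+W_2(h_2)\ \text{ in the supremum norm},\qquad \mathbb Ee^{2\|\xi\|}\le C,$$
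where $W_1,W_2$ are independent copies of $W$.

The variable $\zeta=g(g-Z_x)$ has density $\frac{\phi(g)}g\,e^{z-z^2/(2g^2)}$, and $\phi(g)/g\sim\Psi(g)$. Moreover,
$$g(Z_{x+h}-g)=r_h\big(\xi(h)-\zeta\big).$$
By compactness, whether $\Gamma F>0$ depends only on the set $\{F>0\}$. Since $r_h>0$, we obtain
$$\{\Gamma Z_{x+\cdot}>g\}=\{\zeta<\Gamma\xi\}. \tag{11}$$
This event has probability
$$\frac{\phi(g)}g\;\mathbb E\int_{-\infty}^{\Gamma\xi}e^{z-z^2/(2g^2)}\,dz .$$
As a function of its upper limit $v$, the integral is at most $e^v$ and converges to $e^v$ locally uniformly. By uniform integrability, the expectation tends to $\mathbb E\exp(\Phi_{[0,a]}W_1+\sup_{[0,a']}W_2)$. This proves (a).

For (b), take $\Phi=\sup$ in (11). The first probability equals
$$\mathbb P(M\le\zeta<\sup\xi)\le2\Psi(g)\,\mathbb E\big[e^{\|\xi\|};\|\xi\|>M\big]\le2\Psi(g)\,e^{-M}\,\mathbb Ee^{2\|\xi\|}.$$
The second equals $\mathbb P(\zeta<M)\le2e^M\Psi(g)$. $\square$

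## 5. Proof of the theorem

Write $T=T_u/\Delta$ and fix an integer $S\ge1$. The constants $C$ in this section do not depend on $S$ or $M$, although how large $u$ must be may depend on them. We first treat two cases together.

* **Short case:** $T=\rho$ is constant. Put $k=1$. The *blocks* are $[0,\rho]\times[j,j+S]$, with $j\in S\mathbb Z$ and $|j-\nu|\le w$. Cut each block into $p=S$ *cells*, which are translates of $[0,\rho]\times[0,1]$.
* **Long case:** $\Phi=\sup$, $T\to\infty$, $T\in S\mathbb Z$ and $T\le ne^{bm^2}+S$. Put $k=T$. The blocks are $[i,i+S]\times[i+j,i+j+S]$, with $j$ as above and $i\in S\mathbb Z\cap[0,T)$. Cut each block into $p=S^2$ cells, which are unit squares.

The blocks lie in the strip and cover all points with $t\le T$ and $|s-t-\nu|\le w/2$. We index the cells by their lower left corners, which are distinct points of $\mathbb Z^2$.

If $\Phi=\sup$, let $E$ be the event that the union of the blocks contains a high point. If $\Phi=\inf$, let $E$ be the event that this union contains a high point $(t,s)$ for every $t\in[0,\rho]$. Define $E_D$ in the same way for a single block $D$. By continuity and compactness, $E$ implies $\Phi_{[0,T_u]}Q>u$. Lemma 1 therefore gives
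$$\psi^\Phi_{T_u}(u)=\mathbb P(E)+o(k\Lambda).$$

**Step 1: the main term.** Let $g_D=\min_{x\in D}f_x$. For levels $g$ we have $\Psi(g)\sim\Psi(m)e^{-(g^2-m^2)/2}$. So (5) gives
$$p\sum_D\Psi(g_D)\sim kS\,\Psi(m)\sum_j\exp\Big(-\Big(\frac B{2A}+o(1)\Big)\frac{m^2}{n^2}\big(j-\nu+O(S)\big)^2\Big)\sim k\Lambda. \tag{12}$$
The last step is a Riemann sum for $\int e^{-Bz^2/(2A)}dz$, with mesh $Sm/n\to0$ and range $|z|\le m^{2/3}$.

The same computation applies to $\max_{x\in D}f_x$. Using Lemma 3(a) at these two levels, we get
$$\sum_D\mathbb P(E_D)\sim\kappa_S\,k\Lambda .$$
Here, with $h_S=\mathcal H^{\sup}[0,S]/S$, we have $\kappa_S=\mathcal H^\Phi[0,\rho]\,h_S$ in the short case and $\kappa_S=h_S^2$ in the long case.

**Step 2: the counting inequality.** Fix $M\ge0$. *Flag* a cell of a block $D$ if its corner $x$ satisfies $Z_x>g_D-M/g_D$. Let

* $N$ be the number of blocks that contain a high point;
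* $U$ be the number of unflagged cells that contain a high point;
* $\Pi$ be the number of pairs of flagged cells belonging to different blocks.

Then, for every sample path,
$$\Big|\mathbf 1_E-\sum_D\mathbf 1_{E_D}\Big|\le(N-1)^+\le U+\Pi. \tag{13}$$
Indeed, the left side vanishes when $N\le1$. When $N\ge2$ it is at most $N-1$, since at most $N$ of the events $E_D$ occur and each implies $E$. For the second inequality, let $N'$ be the number of blocks with a flagged cell. Then $N\le N'+U$ and $(N'-1)^+\le\binom{N'}2\le\Pi$.

**Step 3: expectations.** Lemma 3(b), applied to each cell, and (12) give
$$\mathbb EU\le Ce^{-M}k\Lambda .$$

To bound $\mathbb E\Pi$, assign each pair of cells to the block with the smaller $g_D$, breaking ties arbitrarily. If both cells are flagged, $Z$ exceeds the level $g_D-M/g_D$ at both corners. Choose $b'\in(b,1/2)$, or $b'=1/4$ in the short case. Lemmas 2(b) and 3(b) give
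$$\mathbb E\Pi\le2e^M\sum_D\Psi(g_D)\sum_{x,y}\big(Ce^{-|x-y|^\gamma}+e^{-b'm^2}\big),$$
where $x$ runs over the cells of $D$ and $y$ over the cells of the other blocks.

For a given $v\in\mathbb Z^2$, at most $2p|v|/S$ of these pairs have $y-x=v$. There are at most $kn$ cells in all, and $kn=o(e^{b'm^2})$ by (8). So the inner sum is at most
$$\frac{Cp}S\sum_{v\in\mathbb Z^2}|v|e^{-|v|^\gamma}+o(1).$$
By (12), it follows that $\mathbb E\Pi\le Ce^MS^{-1}k\Lambda$.

Take $e^M=\sqrt S$ and combine the three steps:
$$\limsup_{u\to\infty}\Big|\frac{\psi^\Phi_{T_u}(u)}{k\Lambda}-\kappa_S\Big|\le\frac C{\sqrt S}. \tag{14}$$

**Step 4: the constant.** Take $\rho=0$ in (14), so that $\kappa_S=h_S$. The ratio in (14) does not depend on $S$. Hence $(h_S)$ is a Cauchy sequence, and its limit $\mathcal H$ equals $\lim_u\mathbb P(Q(0)>u)/\Lambda$. Since $\mathcal H^{\sup}[0,S]$ is monotone in $S$, the limit also exists along real $S$.

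For positivity, let $N_0$ count the high points $(0,j)$ with $j\in\mathbb Z$ and $|j-\nu|\le w$. The computation (12) with $S=1$ gives $\mathbb EN_0\sim\Lambda$. Lemma 2(b), applied to each pair at the smaller of its two thresholds, gives $\mathbb EN_0^2\le C\,\mathbb EN_0$. Thus
$$\mathbb P(Q(0)>u)\ge(\mathbb EN_0)^2/\mathbb EN_0^2\ge\Lambda/C,$$
and $\mathcal H>0$.

**Step 5: conclusion.** Letting $S\to\infty$ in (14) proves (i) for $T_u=\rho\Delta$. The general case of (i) follows because $\psi_T^\Phi(u)$ is monotone in $T$, while $\mathcal H^\Phi[0,\rho]$ is positive and, by dominated convergence, continuous in $\rho\ge0$.

Under the hypotheses of (ii), $T\le ne^{bm^2}$ because $L\ge1$. Round $T$ down and up to multiples of $S$. Both roundings belong to the long case and are asymptotic to $T$. By monotonicity, (14) therefore holds for $T$ itself, with $k=T$. Letting $S\to\infty$ proves (ii). $\blacksquare$
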